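# Infrared Law of Vorticity in Phase-separating Superfluid Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-dimensional phase-separating superfluid mixtures show dynamic scaling of the vorticity. The energy spectrum has a fitted infrared slope $a\approx2.35$, which has been associated with percolation criticality. We determine the infrared behavior from the equations of motion. For the nonlinear quench of an infinite Gross-Pitaevskii mixture with an arbitrarily short, nonzero interaction range, we prove that at every time the spectrum expands in odd powers of the wavenumber $k$, so no fractional exponent occurs. The velocity spectrum has a strictly positive linear term. For the mass current, the linear term is frozen at the level of the initial noise, and the current generated by the dynamics has a $k^3$ spectrum with a strictly positive coefficient. We also obtain in closed form a parameter-free scaling law for the stage in which domains form. Under stated scaling hypotheses, the inertial stage has $a=3$ and $E\propto t^2k^3$, and the previously heuristic scale exponent $\alpha=1$ follows from momentum conservation.

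---

After a quench through a symmetry-breaking transition, domain patterns at different times become statistically similar when measured in units of a growing length $l\propto t^{1/z}$ [1]. Inviscid mixtures coarsen with $z=3/2$ [2]. This value has been found for Bose-Einstein condensates in simulations [3,4], in an effective theory [5], and in $^7$Li experiments [6]. Deviations have recently been reported when a third spin component occupies the domain walls [7].

Ito and Takeuchi extended dynamic scaling from the magnetization to the vorticity [8]. They wrote the energy spectrum as

$$E(k,t)=l^{1-\alpha}\tilde E(\tilde k),\qquad \tilde k=kl,\tag{1}$$

with $\tilde E\propto\tilde k^{a}$ for $\tilde k\ll1$ and $\tilde E\propto\tilde k^{b}$ for $\tilde k\gg1$. They inferred $\alpha=1$ from a nearly constant spectral peak, fitted $a=2.35(4)$, and adopted $b=-1$. They associated $a$ with the percolation criticality of the domains and left its evaluation open.

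Classical turbulence suggests another origin for $a$. Momentum conservation selects the Saffman and Batchelor spectra [9,10], which are $k$ and $k^3$ in two dimensions [11]. With variable density, the velocity can acquire a Saffman term that the momentum lacks [12]. A related argument constrains the structure factor of a conserved order parameter [13]. Such arguments assume that correlations decay sufficiently fast and that the leading coefficient does not vanish. Criticality puts the first assumption in doubt. In a superfluid, the velocity is also singular where the density vanishes.

This letter proves both properties for the nonlinear superfluid quench. We then solve the stage of domain formation and draw the consequences for Eq. (1).

*Model and Spectra.* We set $\hbar$, the atomic mass, the background density and the intracomponent coupling to one. The wave function $\psi=(\psi_+,\psi_-)$ on the infinite plane obeys

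$$\mathrm i\partial_t\psi_i=-\tfrac12\Delta\psi_i+V_i\psi_i,\qquad V_i=\sum_jg_{ij}\,U*\rho_j .\tag{2}$$

Here $\rho_j=|\psi_j|^2$, $g_{++}=g_{--}=1$, and $g_{+-}=1+G$ with $G>0$. For $^7$Li, $G=2$. The kernel $U$ is a normalized Gaussian with transform $\hat U=e^{-r_0^2q^2/2}$, and $r_0=0$ is the contact interaction. The total density, mass current and velocity are

$$\rho=\sum_j\rho_j,\qquad J=\mathrm{Im}(\psi^\dagger\nabla\psi),\qquad v=J/\rho .$$

The initial state is a uniform mixture with random seeds,

$$\psi(x,0)=\frac{(1,1)}{\sqrt2}+\delta\sum_{n\in\mathbb Z^2}\sum_{\mu\ge1}\zeta_{n\mu}\,\chi_\mu(x-n),\tag{3}$$

where the $\zeta_{n\mu}$ are independent and uniform on $[-1,1]$. We require two properties of the modes $\chi_\mu$:

- (a) Their real span contains every $\mathbb C^2$-valued polynomial times $e^{-|x|^2/2}$.
- (b) For every multi-index $\beta$, $\sum_\mu\sup_q e^{2|q|}|\partial^\beta\hat\chi_\mu(q)|<\infty$.

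Hermite functions with rapidly decreasing amplitudes qualify. Finitely many smooth band-limited modes may be added, so the noise can be as nearly white as desired below any cutoff.

For a vector field $F$, define

$$S_F(\mathbf k)=\int_{[0,1]^2}\!d^2y\int d^2x\;\mathrm{Cov}\big(F(y+x),F(y)\big)\,e^{-\mathrm i\mathbf k\cdot x},$$

$$E_F(k)=\frac{k}{4\pi}\big\langle e_\perp\cdot S_F\,e_\perp\big\rangle_\theta .\tag{4}$$

The unit vector $e_\perp$ is normal to $\mathbf k$, and $\langle\cdot\rangle_\theta$ is the angular average. The vorticity $\omega=\nabla\times v$ has structure factor $4\pi kE_v$ per unit area. Thus $E_v$ is the spectrum of Ref. [8] in infinite volume, up to a constant factor. We also consider the generated current $\Delta J=J(t)-J(0)$.

*Exact Infrared Hierarchy.* Our main result requires no scaling hypothesis and no assumption on the state at positive times.

**Theorem.** *Let $r_0>0$ and $\delta>0$. For every $t\ge0$, the covariances of $v$, $J$ and $\Delta J$ decay faster than any power of the distance. The three spectra have asymptotic expansions at $k=0$ in odd powers of $k$, beginning with*

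$$E_v=A_v(t)\,k+O(k^3),\qquad A_v(t)>0,\tag{5}$$

$$E_J=A_0\,\delta^4k+O(k^3),\qquad A_0>0,\tag{6}$$

$$E_{\Delta J}=\mathcal L(t)\,k^3+O(k^5),\qquad \mathcal L(t)>0\ \text{ for } t>0.\tag{7}$$

*The constant $A_0$ is independent of $t$ and $\delta$. With one constant $C$ for all $k$ and $t$,*

$$\big|E_J^{1/2}-E_{\Delta J}^{1/2}\big|\le C\delta^2k^{1/2}.\tag{8}$$

*For $r_0=0$ and small $\delta$, the same statements hold for $t\le c\ln(1/\delta)$ with some $c>0$.*

The proof is in Appendices A–D. It bounds the solution uniformly in the seeds and shows that the influence of one seed decays rapidly with distance. It then reduces the three positivity statements to calculations for a single small disturbance.

The cubic coefficient has the Helfand form [14]. Momentum conservation reads $\partial_tJ=-\nabla\cdot\Pi$, with the stress $\Pi$ of Eq. (C2). Let $\mathcal C(s,s')$ be the zero-wavenumber covariance of $\Pi_{12}$ at times $s$ and $s'$, plus that of $(\Pi_{11}-\Pi_{22})/2$. Then

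$$\mathcal L(t)=\frac1{8\pi}\int_0^t\!\!\int_0^t\mathcal C(s,s')\,ds\,ds'.\tag{9}$$

The theorem excludes $k^{2.35}$ as the infrared limit at any time, whatever the domain geometry. This is compatible with percolation criticality, which concerns connectivity and can coexist with short-range correlations of local fields. For the seed amplitude $\delta=0.01$ of Ref. [8], the linear term in Eq. (6) carries a factor $10^{-8}$.

*Dynamic Scaling during Domain Formation.* The emergence of the cubic law can be followed explicitly. Take contact interactions and isotropic Gaussian seeds, and keep the leading order in $\delta$. The polarization $m=(\rho_+-\rho_-)/\rho$ grows fastest at the wavenumber $q_*=\sqrt G$. Appendix E gives the large-$t$ form of the leading-order spectrum:

$$E_v(k,t)\simeq\frac{\langle m^2\rangle^2}{8\pi q_*t}\;\mathcal F(k\sqrt t)\,\sqrt{1-\frac{k^2}{4q_*^2}},\tag{10}$$

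$$\mathcal F(x)=\sqrt\pi\,x\,e^{-x^2/2}I_1(x^2/2).\tag{11}$$

Here $I_1$ is the modified Bessel function and $\langle m^2\rangle\ll1$ is the variance of the polarization. Equation (10) holds both at fixed $k\sqrt t>0$ and at fixed $0<k<2q_*$.

The scaling function depends on neither the couplings nor the seeds. It rises as $\sqrt\pi x^3/4$ and saturates at one. The spectrum is therefore cubic for $k\ll t^{-1/2}$ and follows a quarter circle at larger $k$. The linear term of Eq. (5) is exponentially small in comparison. With $\hbar$ and the atomic mass $m_{\rm a}$ restored, the vortex energy is

$$K=\int E_v\,dk\simeq\frac{\hbar\,\langle m^2\rangle^2}{16\,m_{\rm a}t}.\tag{12}$$

Thus $a=3$ already holds for the vorticity itself when the domain pattern is first laid down.

*Inertial Stage and Energy Decay Law.* The remainders in the theorem are not uniform in time, so the statements in this section are conditional. We write $\asymp$ for equality up to positive constant factors. Assume the following.

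- (H1) Equation (1) holds for $E_{\Delta J}$, up to such factors, throughout $kl<1$.
- (H2) The velocity and the generated current have the same scaling function.

The first is the hypothesis of Ref. [8], applied to the current. The second is natural because $\rho$ departs from one only at walls, at cores and in sound waves. It makes the linear term of Eq. (5) a correction to scaling. Comparing Eqs. (1) and (7) as $k\to0$ forces

$$a=3,\qquad \mathcal L(t)\asymp l^{4-\alpha}.\tag{13}$$

To find $\alpha$, we add a hypothesis on the stress. Its inertial part scales as $v^2\propto l^{-\alpha}$. Its capillary part scales as $\sigma/l$, where $\sigma$ is the wall tension.

- (H3) The shear stress is correlated over an area of order $l^2$ and a time of order $t$, so that Eq. (9) gives $\mathcal L\asymp t^2l^2\max(l^{-2\alpha},l^{-2})$.

Together with Eq. (13), this yields

$$4-\alpha=2z+\max(0,\,2-2\alpha).\tag{14}$$

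For $z=3/2$, the unique solution is $\alpha=1$. The domain size then drops out of the infrared spectrum:

$$E(k,t)\asymp\sigma^2t^2k^3\qquad(kl\ll1).\tag{15}$$

This prediction can be tested without measuring $l$.

The slope in Ref. [8] was fitted over $0.1<\tilde k<0.5$, close to the peak. As an illustration, and not as a fit, consider

$$\tilde E=\frac{16\tilde E_0\,\tilde k^3}{(1+3\tilde k^2)^2}.\tag{16}$$

This function has $a=3$, $b=-1$, an expansion in odd powers, and its maximum $\tilde E_0$ at $\tilde k=1$. Its mean logarithmic slope across that window is

$$3-\frac{2\ln(1.75/1.03)}{\ln5}=2.34 .$$

The reported slope is thus compatible with a cubic law. Integrating Eq. (16) up to $k=1$, the inverse healing length, gives

$$K=\frac{8\tilde E_0}{9l}\left[\ln(1+3l^2)-\frac{3l^2}{1+3l^2}\right].\tag{17}$$

This retains the $t^{-2/3}\ln t$ decay of Ref. [8]. The logarithm rests on $b=-1$, which we have not derived.

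*Summary and Discussion.* The infrared vorticity spectrum of a quenched superfluid mixture contains only integer powers of $k$. The velocity spectrum is strictly linear as $k\to0$, and the spectrum of the generated current is strictly cubic. The cubic law appears in closed form during domain formation. Under (H1)–(H3) it fixes both $a$ and $\alpha$ in the inertial stage.

The all-time theorem needs a nonzero interaction range, although that range may be arbitrarily small compared with the healing length. For contact interactions, the only missing ingredient at late times is the uniform bound of Appendix A. Proofs of (H1)–(H3) and of the value of $b$ remain open. A direct numerical test would compare $E_v$ with $E_{\Delta J}$, using a scheme that conserves momentum.

## Appendix A: Bounds uniform in the seeds

Fix $T<\infty$. Constants $C$ may depend on $T$ and on the model, but not on the seeds. The argument follows the local-energy method for infinite particle systems [15]. For related Schrödinger problems with nondecaying data, see Refs. [16,17].

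Choose a smooth, even, compactly supported $\kappa$ with $\sum_{\nu\in\mathbb Z^2}\kappa(q-\nu)=1$. Define

$$\Box_\nu=\kappa(-\mathrm i\nabla-\nu),\qquad\|f\|_X=\sum_\nu e^{|\nu|}\|\Box_\nu f\|_\infty .$$

This is a weighted modulation norm [18], with four properties that we need.

1. $X$ is an algebra, because $\Box_\nu(\Box_{\nu'}f\,\Box_{\nu''}g)=0$ unless $|\nu-\nu'-\nu''|\le C$.
2. The propagator $e^{\mathrm it\Delta/2}$ is bounded on $X$ for $|t|\le T$. By Galilean invariance, its kernel cut off near frequency $\nu$ has an $L^1$ norm independent of $\nu$.
3. The norm bounds every derivative. If $Q_N$ is a smooth Fourier cutoff at scale $N\ge1$, equal to one on $|q|\le N$, then $\|\nabla\nabla(1-Q_N)f\|_\infty\le Ce^{-N/2}\|f\|_X$.
4. Condition (b) gives $\|\psi(0)\|_X\le C$. For $r_0>0$, we have $|\Box_\nu U(x)|\le Ce^{-2|\nu|}(1+|x|)^{-3}$. Hence $\|V_i\|_X\le CM(t)$, where $M=\sup_y\int_{|x-y|<1}\rho$.

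**Lemma 1.** *For $r_0>0$, Eq. (2) has a unique solution in $X$ on $[0,T]$, and $\|\psi(t)\|_X\le C$.*

*Proof.* By contraction, a unique solution exists as long as its norm stays finite. Put $\Theta(t)=\int_0^tM\,ds$. Duhamel's formula and Gronwall's inequality give

$$\|\psi(t)\|_X\le Ce^{C\Theta(t)}.\tag{A1}$$

For $R\ge1$ and $y\in\mathbb R^2$, set $w=(1+|x-y|^2/R^2)^{-2}$ and $\|f\|_w^2=\int w|f|^2$. This weight satisfies

$$|\nabla w|\le\frac{2w}{R},\qquad|w(x')-w(x)|\le\frac CR(1+|x-x'|)^5w(x).$$

Define

$$H=R^2+\int w\Big(\tfrac12|\nabla\psi|^2+\tfrac12\sum_iV_i\rho_i+\rho\Big).$$

With $J_i=\mathrm{Im}(\psi_i^*\nabla\psi_i)$, Eq. (2) gives

$$\begin{aligned}\dot H={}&\tfrac12\sum_i\int\nabla w\cdot\mathrm{Im}\big[(\nabla\nabla\psi_i)\nabla\psi_i^*\big]+\int\nabla w\cdot J\\&+\tfrac12\sum_{ij}g_{ij}\iint J_i(x)\cdot\Big\{\nabla w(x)\,U(x-x')+[w(x')-w(x)]\nabla U(x-x')\Big\}\rho_j(x').\end{aligned}$$

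The last two terms are at most $C(1+M)H/R$.

For the first term, take $N=C(1+\Theta)$ so large that property 3 and Eq. (A1) give $|\nabla\nabla(1-Q_N)\psi|\le1$. The weighted Young inequality bounds the low-frequency part, and so

$$\|\nabla\nabla\psi\|_w\le CN\|\nabla\psi\|_w+CR.$$

The first term is therefore at most $CNH/R$. Altogether,

$$\dot H\le C(1+M+\Theta)H/R .$$

Now fix $t$ and choose the constant $R=1+\Theta(t)$. Integration over $[0,t]$ gives $H(t)\le CH(0)\le CR^2$.

All couplings are positive and $U$ is bounded below on $|x|\le2$. The interaction term in $H$ is thus at least $c\big(\int_{|x-y|<1}\rho\big)^2$. Taking the supremum over $y$, we obtain $\dot\Theta=M\le C(1+\Theta)$. Hence $\Theta\le C$, and Eq. (A1) completes the proof. ∎

For $r_0=0$, let $d$ be the difference from the homogeneous solution. It obeys Eq. (B1) below, whose potential terms are bounded on $X$ while $\|d\|_X\le1$. Iterating over unit time intervals gives $\|d\|_X\le C_1\delta e^{C_1t}$, with $C_1$ independent of $T$ and $\delta$. The lemma therefore holds up to $T=c\ln(1/\delta)$. The remaining appendices apply to both cases.

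The seed space is compact in the product topology. On it, $\psi$ and its spatial derivatives depend continuously on the seeds, locally uniformly in $(x,t)$. Indeed, along a convergent sequence of seeds, Lemma 1 and the Arzelà-Ascoli theorem give subsequential limits. Each limit is bounded in $X$ and satisfies Duhamel's formula, so uniqueness identifies it.

## Appendix B: Influence of one seed

The difference $d=\psi-\psi'$ of two solutions obeys

$$\mathrm i\partial_td_i=-\tfrac12\Delta d_i+V_id_i+\psi_i'\sum_jg_{ij}\,U*\mathrm{Re}\big[(\psi_j+\psi_j')^*d_j\big].\tag{B1}$$

Consider the norms $\|d\|_p=\sum_{|\beta|+|\beta'|\le p}\|x^\beta\partial^{\beta'}d\|_{L^2}$. The free propagator is bounded in each of them, since it conjugates $x$ into $x\pm\mathrm it\nabla$. By Lemma 1, so are the potential terms.

The Duhamel series for Eq. (B1) therefore converges in these norms, in $H^2$ and in $X$, both forward and backward in time. In each norm, $\|d(t)\|\le C\|d(0)\|$. If the seeds differ only at site $n$, translation and Sobolev embedding give

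$$|\partial^\beta d(x,t)|\le C_{\beta,p}(1+|x-n|)^{-p}\quad\text{for all }\beta,p.\tag{B2}$$

Setting $\psi'=\psi$ shows that the linearized evolution is invertible on $H^2$. It is strongly continuous in the seeds, because its coefficients converge boundedly and locally uniformly.

**Lemma 2.** *Fix $t$. For any product law of the seeds with one-dimensional densities at most $D$,*

$$\mathrm{Prob}\big(|\psi(x,t)|<r\big)\le CD^4r^4\quad\text{uniformly in }x.$$

*Proof.* By translation, take $x\in[0,1]^2$. By (a), the $\chi_\mu$ span a dense subspace of $H^2$. The linearized evolution maps $H^2$ onto itself, and evaluation at $x$ is continuous and onto. Hence the vectors $\partial\psi(x,t)/\partial\zeta_{0\mu}$ span $\mathbb C^2\cong\mathbb R^4$ at every $(\zeta,x)$.

Choose four seed coordinates with an invertible Jacobian matrix. On a product neighborhood of $(\zeta,x)$, this matrix changes by less than half its smallest singular value. There, with $x$ and the other coordinates fixed, the set on which $|\psi|<r$ has diameter at most $Cr$. Its probability is at most $CD^4r^4$. By compactness, finitely many such neighborhoods cover all $(\zeta,x)$. ∎

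In particular, $\mathbb E|\psi|^{-3}\le C_D$. Put $\eta=|d|+|\nabla d|$ and $h=\min(|\psi|,|\psi'|)$. The formula $v=\mathrm{Im}(\psi^\dagger\nabla\psi)/|\psi|^2$ gives both $|v-v'|\le C\eta/h^2$ and $|v-v'|\le C/h$. Taking the geometric mean,

$$|v-v'|^2\le C\eta\,\big(|\psi|^{-3}+|\psi'|^{-3}\big).$$

Let $F$ be a component of $v$, $J$, $\Pi$ or $W=\int_0^t\Pi\,ds$. Let $F^{(n)}$ be its value when the seeds at site $n$ are replaced by independent ones. For laws as in Lemma 2, Eq. (B2) gives

$$\big(\mathbb E|F(x)-F^{(n)}(x)|^2\big)^{1/2}\le C_{p,D}(1+|x-n|)^{-p}.\tag{B3}$$

For $F\ne v$, the bound holds even without averaging.

## Appendix C: Expansion of the spectra

Enumerate the sites and expand $F-\mathbb EF$ in martingale differences, as in the Efron-Stein inequality [19]. The difference at site $n$ is a conditional expectation of $F-F^{(n)}$. For any two of the fields above and any $p\ge3$, orthogonality and Eq. (B3) give

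$$|\mathrm{Cov}(F(x),F'(y))|\le C\sum_n(1+|x-n|)^{-p}(1+|y-n|)^{-p}\le C(1+|x-y|)^{-p}.\tag{C1}$$

All spectral densities are therefore smooth in $\mathbf k$. In their Taylor series, terms of odd degree vanish under the angular average. Thus $E_F$ expands in odd powers of $k$, with linear coefficient $\mathrm{tr}\,S_F(0)/8\pi$.

Equation (2) implies $\partial_tJ=-\nabla\cdot\Pi$, with the symmetric tensor

$$\begin{aligned}\Pi={}&\sum_i\mathrm{Re}(\nabla\psi_i^*\otimes\nabla\psi_i)-\tfrac14\nabla\nabla\rho\\&+\sum_{ij}\frac{g_{ij}}{2r_0^2}\int d^2r\;r\otimes r\,U(r)\int_0^1\rho_i(x+sr)\,\rho_j(x+sr-r)\,ds .\end{aligned}\tag{C2}$$

The last term is the Irving-Kirkwood stress [20]. Its divergence is $\sum_i\rho_i\nabla V_i$, because $r\cdot\nabla$ acts on the integrand as $d/ds$ and $\nabla U=-rU/r_0^2$. For $r_0=0$, it becomes the pressure $\frac12\sum g_{ij}\rho_i\rho_j$.

It follows that $\Delta J=-\nabla\cdot W$. For $\mathbf k$ at angle $\theta$, the transverse Fourier component of $\Delta J$ is

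$$-\mathrm ik\big[\hat W_{12}\cos2\theta-\tfrac12(\hat W_{11}-\hat W_{22})\sin2\theta\big].$$

Averaging its variance over $\theta$ gives the expansion (7) and the formula (9).

At $t=0$, the term of order $\delta$ in $J$ is a gradient. Hence $E_J(k,0)$ equals $\delta^4$ times a fixed function, which is at most $Ck$. Since $E_F^{1/2}$ is a seminorm in $F$, Eq. (8) follows. The same triangle inequality, combined with $E_{\Delta J}=O(k^3)$, shows that the linear coefficient of $E_J$ is conserved.

## Appendix D: Positivity of the coefficients

For a scalar field $F$, write $\Sigma[F]=S_F(0)$. This is the limiting variance per unit area of $\int F$ over a large square. We must show that $\Sigma[v_1]$ and $\Sigma[J_1]$ are positive, and that $\Sigma[W_{12}]>0$ for $t>0$.

Let $\psi^0$ be the homogeneous solution. Let $\psi^u$ start from $\psi^0(0)+u$, where $u$ is a finite real combination of the $\chi_\mu$. Define

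$$\mathcal T_F(u)=\int\big[F(\psi^u)-F(\psi^0)\big]\,d^2x .$$

**Lemma 3.** *If $\Sigma[F]=0$, then $\mathcal T_F(\lambda u)=0$ for all sufficiently small $\lambda$.*

*Proof.* We first show that $\mathcal T=\int(F-F^{(0)})\,d^2x$ vanishes almost surely. For a square block $\Lambda$ of sites, put

$$h_\Lambda=\int\big(\mathbb E[F|\zeta_\Lambda]-\mathbb EF\big)\,d^2x .$$

Both integrals converge in mean square by Eq. (B3).

Pave a large square with translates of $\Lambda$. Centered functions of disjoint blocks are orthogonal. Bessel's inequality, applied to the blocks far from the boundary, gives $\Sigma[F]\ge\mathbb Eh_\Lambda^2/|\Lambda|$. Hence $h_\Lambda=0$ almost surely.

For $\Lambda\ni0$, condition $\mathcal T$ on $\zeta_\Lambda$ and on the replacement seeds. The result is a difference of two copies of $h_\Lambda$, so it vanishes. Letting $\Lambda\uparrow\mathbb Z^2$, martingale convergence gives $\mathcal T=0$ almost surely.

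We now pass to the particular configuration. Assign target values so that the seeds at site $0$ produce $\lambda u$, while the replacement seeds and all other seeds are zero. Condition every coordinate with $n\in\Lambda$ and $\mu\le1/\epsilon$, including the replacements, to lie within $\epsilon$ of its target. This event has positive probability, so $\mathcal T=0$ still holds almost surely. The conditioned law is a product law with densities at most $1/\epsilon$.

Let $\mathcal T^\Lambda$ be the value of $\mathcal T$ after all seeds outside $\Lambda$ are set to zero. We use two limits.

- As $\epsilon\to0$, the two solutions in $\mathcal T^\Lambda$ approach $\psi^{\lambda u}$ and $\psi^0$ in $X$, uniformly in $\Lambda$ and in the seeds. This follows from (b) and Eq. (B1). For small $\lambda$ and $\epsilon$ they satisfy $\rho\ge1/2$, so Eq. (B2) bounds the integrand by $C(1+|x|)^{-3}$. Thus $\mathcal T^\Lambda\to\mathcal T_F(\lambda u)$ uniformly.
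- At fixed small $\epsilon$, $\mathbb E|\mathcal T-\mathcal T^\Lambda|\to0$ as $\Lambda\uparrow\mathbb Z^2$. On $|x|<R$, this follows from uniform continuity in the seeds and $\rho\ge1/2$. The region $|x|>R$ contributes at most $C_\epsilon/R$, by Eq. (B3).

Since $\mathcal T=0$, these limits give $\mathcal T_F(\lambda u)=0$. ∎

Take $u=(f_0,-f_0)/\sqrt2$, with $f_0$ a polynomial times $e^{-|x|^2/2}$. By Eq. (B1),

$$\psi^{\lambda u}_\pm=\psi^0_\pm\big[1\pm\tfrac\lambda2(m+\mathrm i\varphi)\big]+O(\lambda^2)$$

in every norm $\|\cdot\|_p$. Here $(m+\mathrm i\varphi)/2=f_0$ at $t=0$, and

$$\dot m_q=\tfrac12q^2\varphi_q,\qquad\dot\varphi_q=\big(G\hat U-\tfrac12q^2\big)m_q .\tag{D1}$$

*Current and velocity.* Choose $f_0=(1+\mathrm ix_1)e^{-|x|^2/2}$. Momentum conservation gives, at every time,

$$\mathcal T_{J_1}=\lambda^2\,\mathrm{Im}\int f_0^*\partial_1f_0=\pi\lambda^2 .$$

Both $J$ and $\rho-1$ are $O(\lambda^2)$ in $L^2$, so $\mathcal T_{v_1}=\pi\lambda^2+O(\lambda^4)$. Lemma 3 yields $A_0>0$ and $A_v(t)>0$.

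*Stress.* Insert the expansion into Eq. (C2). Interaction terms linear in the density disturbance integrate to zero, since $\int r_1r_2U=0$. The remaining terms give

$$\mathcal T_{W_{12}}=\frac{\lambda^2}4\int_0^t\!ds\int\!\frac{d^2q}{(2\pi)^2}\,q_1q_2\Big[|\varphi_q|^2+(1+Gr_0^2\hat U)|m_q|^2\Big]+O(\lambda^3).$$

This quadratic form in $f_0$ is continuous in $H^1$. The evolution (D1) preserves Fourier support in the region $q_1q_2>0$. For $t>0$, the form is therefore positive on any nonzero $f_0$ with such support. By density, it is positive on some polynomial times $e^{-|x|^2/2}$. Lemma 3 yields $\mathcal L(t)>0$, which completes the proof of the theorem. ∎

## Appendix E: Spectrum during domain formation

Let $\varphi$ be the relative phase of the two components. The velocity is a gradient plus $\frac12m\nabla\varphi$, which gives the Mermin-Ho relation $\omega=\frac12\nabla m\times\nabla\varphi$ [21]. At leading order in $\delta$, the fields $m$ and $\varphi$ are Gaussian and obey Eq. (D1) with $\hat U=1$.

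The growing mode has

$$\gamma_q=\sqrt{\tfrac12q^2\big(G-\tfrac12q^2\big)},\qquad\varphi_q=f(q)\,m_q,\qquad f=\sqrt{2G/q^2-1}.$$

Near $q_*$, we have $\gamma_q\simeq G/2-(q-q_*)^2$ and $f'(q_*)=-2/q_*$.

Assume that the seed spectrum is smooth and rapidly decreasing, and that it excites this mode at $q_*$. At large $t$, decaying modes and wavenumbers away from $q_*$ make exponentially smaller contributions. The spectrum of $m$ becomes

$$P(q)\simeq P_*e^{-2t(q-q_*)^2},\qquad P_*^2=8\pi t\,\langle m^2\rangle^2/q_*^2 .$$

Symmetrizing the quadratic expression for $\omega$ and applying Wick's theorem gives, with $p=|\mathbf k-\mathbf q|$,

$$4\pi kE_v=\frac18\int\frac{d^2q}{(2\pi)^2}\,(\mathbf k\times\mathbf q)^2\,[f(q)-f(p)]^2P(p)P(q).\tag{E1}$$

We evaluate this integral by Laplace's method.

*Fixed $x=k\sqrt t$.* Here $q-p\simeq k\cos\theta$, and the radial integral is

$$\int q\,P(p)P(q)\,dq\simeq q_*P_*^2\sqrt{\pi/4t}\;e^{-x^2\cos^2\theta}.$$

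The angular integral is

$$\big\langle\sin^2\theta\cos^2\theta\,e^{-x^2\cos^2\theta}\big\rangle_\theta=\frac{e^{-x^2/2}I_1(x^2/2)}{2x^2}.$$

Together they give $E_v\simeq\langle m^2\rangle^2\mathcal F(x)/(8\pi q_*t)$.

*Fixed $0<k<2q_*$.* Change variables to $(p,q)$, with $d^2q=2pq\,dp\,dq/|\mathbf k\times\mathbf q|$. On the ring,

$$|\mathbf k\times\mathbf q|\simeq kq_*\sqrt{1-k^2/4q_*^2}.$$

Also $\int P\,dq\simeq2\pi\langle m^2\rangle/q_*$, and the mean of $(p-q)^2$ is $1/(2t)$. Equation (E1) then gives Eq. (10) with $\mathcal F=1$.

*Total energy.* Integrating Eq. (E1) over $\mathbf k$ gives

$$K=\frac1{16}\iint\frac{d^2p\,d^2q}{(2\pi)^4}\,\frac{(\mathbf p\times\mathbf q)^2}{|\mathbf p+\mathbf q|^2}\,[f(q)-f(p)]^2P(p)P(q).$$

On the ring, the geometric factor averages to $q_*^2/2$ and $[f(q)-f(p)]^2$ averages to $2/(q_*^2t)$. This gives Eq. (12).

## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

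[2] H. Furukawa, Phys. Rev. A **31**, 1103 (1985).

[3] K. Kudo and Y. Kawaguchi, Phys. Rev. A **88**, 013630 (2013).

[4] J. Hofmann, S. S. Natu, and S. Das Sarma, Phys. Rev. Lett. **113**, 095702 (2014).

[5] E. Gliott, C. Piekarski, and N. Cherroret, Phys. Rev. Res. **7**, 033189 (2025).

[6] S. Huh *et al.*, Nat. Phys. **20**, 402 (2024).

[7] R. Ito and H. Takeuchi, arXiv:2612.42656.

[8] R. Ito and H. Takeuchi, J. Phys. Soc. Jpn. **94**, 073603 (2025); arXiv:2505.04079.

[9] P. G. Saffman, J. Fluid Mech. **27**, 581 (1967).

[10] G. K. Batchelor and I. Proudman, Phil. Trans. R. Soc. A **248**, 369 (1956).

[11] P. A. Davidson, J. Fluid Mech. **580**, 431 (2007).

[12] O. Soulard *et al.*, arXiv:1904.06061.

[13] C. Yeung, Phys. Rev. Lett. **61**, 1135 (1988).

[14] E. Helfand, Phys. Rev. **119**, 1 (1960).

[15] J. Fritz and R. L. Dobrushin, Commun. Math. Phys. **57**, 67 (1977).

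[16] B. Dodson, A. Soffer, and T. Spencer, J. Stat. Phys. **180**, 910 (2020).

[17] F. Klaus, arXiv:2609.29147.

[18] Á. Bényi, K. Gröchenig, K. A. Okoudjou, and L. G. Rogers, J. Funct. Anal. **246**, 366 (2007).

[19] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[20] J. H. Irving and J. G. Kirkwood, J. Chem. Phys. **18**, 817 (1950).

[21] N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. **36**, 594 (1976).
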